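\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\setlist[enumerate]{label=\normalfont\bfseries(\roman*)}

\begin{document}
\title{Phase transitions in the Client-Waiter component and path games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Client-Waiter game on $K_n$ with bias $q$, Waiter repeatedly offers at most $q+1$ unclaimed edges and Client keeps one of them. Dean and Krivelevich showed that Client loses the ability to build a giant component somewhere between $q=n/2$ and $q=1.6n$, and the ability to build a linearly long path somewhere between $q=n/2$ and $q=n$. We prove that the transition for paths is at $(1/2+o(1))n$. For components we show that bias $0.53n$ lets Waiter keep all of them of size $O(\ln n)$, which is optimal up to a factor of $\ln\ln n$. Thus both transitions occur well before the point suggested by the random graph. We also prove that the critical bias for a path with $2k$ or $2k+1$ edges is $\Theta(n^{2^k/(2^k-1)})$, confirming a conjecture of Dean and Krivelevich in a strong form.
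\end{abstract}

\section{Introduction}
Client-Waiter games are positional games introduced by Beck \cite{Beck} under the name Chooser-Picker; see \cite{HKSS} for general background. The \textbf{Client-Waiter game} on the edges of $K_n$ with \emph{bias} $q$ is played in turns until no edge is free. In a turn Waiter offers a nonempty set of at most $q+1$ free edges. One of them, chosen by Client, is added to Client's graph, and the others go to Waiter. Client wants his graph to have a given increasing property. Raising $q$ can only help Waiter, and the largest $q$ for which Client wins is the \emph{critical bias}.

We study the \textbf{large component game} and the \textbf{path game}. Let $\cC(n,q)$ be the largest number of vertices in a component, and $\cP(n,q)$ the largest number of edges in a path, that Client can guarantee. Dean and Krivelevich \cite[Theorems 1.2 and 1.3]{DK} proved the following, for fixed $k\ge1$, fixed small $\epsilon>0$ and large $n$:
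\begin{align}
\cC(n,q)&<3^k &&\text{for } q\ge 6n^{2^k/(2^k-1)},\notag\\
\cC(n,q)&<(\ln n)^{\log_23+\epsilon} &&\text{for } q\ge1.6n,\notag\\
\cC(n,q)&\ge e^{3/2-5/(2\epsilon)}n &&\text{for } q\le(1-\epsilon)n/2,\notag\\
\cP(n,q)&<2k &&\text{for } q\ge 3n^{2^k/(2^k-1)},\label{eq:DK1}\\
\cP(n,q)&<3\ln\ln n &&\text{for } q\ge n,\label{eq:DK2}\\
\cP(n,q)&\ge e^{-12/\epsilon}n &&\text{for } q\le(1-\epsilon)n/2.\label{eq:DK3}
\end{align}
They asked for the location of the two phase transitions (Question 5.2 there). They also conjectured that Client can build a path of any fixed length against any linear bias (Conjecture 1.4 there).

For $q\ge n/2$ write
\[ \Lambda=\Lambda(n,q)=\frac{\ln n}{\ln(2q/n)+\ln\ln n}. \]
In the next two theorems $c$ and $C$ are positive absolute constants and $n$ is sufficiently large.

\begin{thm}\label{thm:comp}\leavevmode
\begin{enumerate}
\item If $0.53n\le q\le n^2$ then $\cC(n,q)\le C\,\dfrac{\ln n}{\ln(2q/n)}$.
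\item If $n/2\le q\le n^2$ then $\cC(n,q)\ge c\Lambda$.
\item For every $q$ we have $\cC(n,q)>n-2(q+1)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:path}\leavevmode
\begin{enumerate}
\item If $0<\epsilon\le1/2$ and $q\ge(1/2+\epsilon)n$ then $\cP(n,q)\le C\epsilon^{-4}\ln n$.
\item If $n/2\le q\le n^2$ then $\cP(n,q)\ge\frac12\log_2\Lambda-C$.
\item For every fixed $k\ge1$ there is $c_k>0$ such that $\cP(n,q)\ge2k+1$ whenever $q\le c_kn^{2^k/(2^k-1)}$.
\end{enumerate}
\end{thm}

Together with \eqref{eq:DK1}--\eqref{eq:DK3}, these theorems give the following picture.

\begin{cor}\label{cor:main}
Fix $k\ge1$, $D\ge1$ and $\epsilon>0$.
\begin{enumerate}
\item The phase transition of the path game is at $(1/2+o(1))n$. That of the large component game is between $(1/2-o(1))n$ and $0.53n$.
\item The critical bias for a path with $2k$ edges, and for a path with $2k+1$ edges, is $\Theta(n^{2^k/(2^k-1)})$. In particular, the conjecture of Dean and Krivelevich holds.
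\item If $n\le q\le Dn$ then $\cP(n,q)=\Theta(\ln\ln n)$.
\item If $0.53n\le q\le Dn$ then $\cC(n,q)=(\ln n)^{1+o(1)}$. If $n(\ln n)^\epsilon\le q\le n^2$ then $\cC(n,q)=\Theta(\ln n/\ln(q/n))$.
\end{enumerate}
\end{cor}

We do not determine the exact location of the transition for components.

\subsection{Related results}
If both players move at random, Client's graph resembles $G_{n,1/(q+1)}$, in which a giant component appears at $q\approx n$ \cite{ER}. This prediction is correct for the Maker-Breaker component and path games \cite{BL01,KS}. It is also correct for the Waiter-Client component game \cite{BHKL}, in which Waiter tries to force a large component. Corollary~\ref{cor:main}(i) shows that it fails for both Client-Waiter games.

The value $n/2$ is known to be critical for cycles. Hefetz, Krivelevich and Tan \cite{HKT} deduced from \cite{BHKL} that Waiter can keep Client's graph acyclic when $q\ge\lceil n/2\rceil-1$. Krivelevich \cite{K} showed that Client can build a linearly long cycle when $q\le(1-\epsilon)n/2$. Acyclicity does not limit paths or components, and we know of no improvement of the bounds of \cite{DK} for these two games.

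Several of our tools have precedents. Theorem~\ref{thm:waiter} uses an Erd\H{o}s--Selfridge potential \cite{ES}; such potentials were developed for Waiter by Bednarska-Bzd\c{e}ga \cite{Bed}. Choosing an offer at random among elements of nearly equal influence also appears in Nenadov's recent work on Waiter-Client games \cite{N}. Counting vertex sets through the trees that connect them is the idea behind the tree-graph inequalities of Aizenman and Newman \cite{AN}. Theorem~\ref{thm:client} obtains a winning strategy from a random one, as in \cite{BL00}, and borrows the random marking of edges from \cite[Theorem 2.2]{DK}.

\subsection{Preliminaries}
We write $b=q+1$ for the largest size of an offer, and we make no attempt to optimize $c$, $C$ or $c_k$. If a strategy prescribes an empty offer, Waiter skips it.

Waiter will often keep a partition of the vertices into \emph{blocks} such that every edge of Client lies inside a block. The \emph{free multigraph} of the partition has the blocks as its \emph{nodes}, and one edge for every free edge joining two different blocks. It is enough for Waiter to play on this multigraph, since the edges inside the blocks can be offered at the end without joining any two blocks.

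Section~\ref{sec:tools} contains one winning criterion for each player. Theorems~\ref{thm:comp} and~\ref{thm:path} are proved in Section~\ref{sec:games}, without using any earlier result. Section~\ref{sec:final} lists open problems.

\section{Game-Theoretic Tools}\label{sec:tools}
Our first criterion says that Waiter can keep the components small on a board where percolation with parameter $4/b$ is safely subcritical.

\begin{thm}\label{thm:waiter}
Fix $M,B\ge1$ and $y_0>0$. Let $n$ be large, $n/2\le b\le n^2+1$ and $p=4/b$. Let $G$ be a loopless multigraph on at most $n$ nodes whose adjacency matrix $A$ has entries at most $M$. Suppose that $y\in[y_0,n]$ and $F:V(G)\to[0,By]$ satisfy
\begin{equation}\label{eq:F}
(1+y)\exp\bigl(p\,(AF)(v)\bigr)\le1+F(v)\qquad\text{for all } v\in V(G).
\end{equation}
Then, playing on $E(G)$, Waiter can ensure that every component of Client's graph has $O(\ln n/\ln(1+y))$ nodes. The implied constant depends only on $M$, $B$ and $y_0$.
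\end{thm}

\begin{proof}
Let $L$ be the least integer with $(1+y)^L-1>Bny$. Then $L\ge2$ and $L=O(\ln n/\ln(1+y))=O(\ln n)$.

A \emph{marked tree} is a pair $(T,S)$, where $T$ is a subtree of $G$ with at most $L$ nodes and $S\subseteq V(T)$ is a nonempty set containing all leaves of $T$. Its \emph{weight} is $0$ if Waiter owns an edge of $T$. Otherwise its weight is $y^{|S|}p^{j}$, where $j$ is the number of free edges of $T$. Let $\Phi$ be the total weight of all marked trees.

We first bound the initial value of $\Phi$. Let $g_h(v)$ be the sum of $y^{|S|}p^{e(T)}$ over all subtrees $T$ rooted at $v$ of height at most $h$, and all $S\subseteq V(T)$ containing every childless node. With $g_{-1}=0$ we have
\[ 1+g_h(v)\le(1+y)\prod_{vu\in E(G)}\bigl(1+pg_{h-1}(u)\bigr). \]
By \eqref{eq:F} and induction, $g_h\le F$ for all $h$. Hence initially $\Phi\le\sum_vF(v)\le Bny$.

\medskip\noindent\textbf{Stage I.}
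Waiter offers only \emph{crossing} edges, meaning free edges between different components of Client's graph, and he will never let $\Phi$ increase. Thus Client's graph is a forest.

In a tree of Client with $s\le L$ nodes, every nonempty set $S$ of nodes gives a marked tree of weight $y^{|S|}$, namely the smallest subtree containing $S$. These weights sum to $(1+y)^s-1$. By the choice of $L$, every component $Y$ therefore has fewer than $L$ nodes, and $\sum_Y((1+y)^{|Y|}-1)\le Bny$. Since $((1+y)^s-1)/y\ge\sum_{i<s}(1+y_0)^i=\Omega(s^2)$, we obtain
\begin{equation}\label{eq:susc}
\sum_Y|Y|^2=O(n).
\end{equation}

For a free edge $e$ let $w(e)$ be the total weight of the marked trees containing $e$. Then $y^2p\le w(e)\le Bny$. So the crossing edges can be split into at most $J$ classes, where $J=O(\ln n)$ is fixed in advance, such that $w$ varies by a factor of at most $2$ on each class.

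As long as there are at least $LJb$ crossing edges, some class $E$ has $|E|\ge Lb$. Say $D\le w(e)\le 2D$ on $E$, and let $W$ be a uniformly random $b$-subset of $E$. A marked tree with $j\le L$ edges in $E$ meets $W$ with probability at least
\[ j\frac b{|E|}-\binom j2\Bigl(\frac b{|E|}\Bigr)^2\ge\frac{jb}{2|E|}. \]
So for some $W$, the marked trees meeting $W$ have total weight at least $\frac{b}{2|E|}\sum_{e\in E}w(e)\ge bD/2$. Waiter offers this $W$. If Client takes $e$, the new total weight of these marked trees is at most $w(e)/p\le bD/2$, and all other weights are unchanged. Thus $\Phi$ does not increase.

\medskip\noindent\textbf{Stage II.}
Fewer than $LJb$ crossing edges remain. Call a component \emph{special} if it is created in this stage, and \emph{ordinary} otherwise. While there are free edges between different ordinary components, Waiter offers $b$ of them, or all of them if there are fewer. This takes at most $LJ+1$ turns. At the end there are $O(\ln^2n)$ special components, each with fewer than $2L$ nodes, and no free edge joins two different ordinary components.

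\medskip\noindent\textbf{Stage III.}
Waiter treats the node sets $Z$ of the special components one after another. He offers the free edges from $Z$ to the ordinary components that have not yet been absorbed, $b$ at a time, in non-increasing order of the size of the ordinary component.

The first component absorbed by $Z$ has fewer than $L$ nodes. Each later one is no larger than the average, over the $b$ edges of the previous offer, of the size of the ordinary component at that edge. There are at most $M|Z||Y|$ edges between $Z$ and $Y$. By \eqref{eq:susc}, the number of nodes absorbed by $Z$ is therefore at most
\[ L+\frac{M|Z|}{b}\sum_Y|Y|^2=O(L). \]

Now every crossing edge joins two of the enlarged special components. These have $O(\ln^3n)$ nodes in total, so Waiter can offer all crossing edges in a single turn. After that turn all components have $O(L)$ nodes, and no crossing edge remains.
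\end{proof}

Our second criterion lets Client play on a small hidden set of vertices, on which Waiter's offers are essentially stars. Consider the following \emph{local game} with parameters $t$ and $S$, played on a set $X$ of $t$ vertices. A position consists of
\begin{itemize}
\item a forest on $X$, initially without edges;
\item a set of \emph{roots}, at most one in each tree, initially all of $X$;
\item a set $\Gamma$ of \emph{live} pairs of roots, initially all pairs.
\end{itemize}
A nonempty set $H\subseteq\Gamma$ is \emph{admissible} if it is a star (possibly a single edge), or if each of its pairs has an end whose tree has more than $S$ vertices. In each step an adversary presents an admissible $H$. Client adds one pair of $H$ to the forest. He then deletes some roots and live pairs, in such a way that no pair of $H$ remains live. The local game ends when $\Gamma$ is empty.

A \emph{plan} for an increasing graph property is a strategy in the local game which always reaches a position where the forest, possibly together with one live pair, has the property. We only consider properties that say that the graph contains a copy of a member of a given family.

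\begin{thm}\label{thm:client}
Suppose that a property has a plan with parameters $t$ and $S$. If $b\ge n/2$ and
\begin{equation}\label{eq:cond}
16\,t^{2t+6}\bigl(16t^2b/n\bigr)^{2S-1}\le n,
\end{equation}
then Client can achieve the property on $K_n$.
\end{thm}

\begin{proof}
Fix a deterministic strategy for Waiter. It suffices to find one play against it which Client wins. Let $p=1/(8tb)$.

Let $\mathbb P$ be the law of the following random play. In every turn each offered edge is \emph{marked} with probability $p$, these events being mutually exclusive. Client takes the marked edge if there is one, and otherwise the first offered edge in some fixed order. For every fixed set $R$ of edges,
\begin{equation}\label{eq:mark}
\mathbb P[\text{all edges of $R$ are marked}]\le p^{|R|}.
\end{equation}

For a $t$-set $X$ of vertices, let $\mathbb P_X$ be the law of the play in which Client runs the plan on $X$. When an offer $W$ contains a live pair, he gives $H=W\cap\Gamma$ to the plan, and he marks and takes the edge it selects. In all other turns he marks and moves as under $\mathbb P$. Live pairs are always free.

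We stop this play with \emph{success} when the plan reaches its goal. Client then wins, by taking the required live pair, if any, when it is offered. We stop it earlier if
\begin{itemize}
\item[(a)] a randomly marked edge meets $X$, or
\item[(b)] the set $H$ is nonempty and not admissible.
\end{itemize}
One of these three outcomes must occur. Clearly $\mathbb P_X[\text{(a)}]\le tnp\le1/4$. We show that the average of $\mathbb P_X[\text{(b)}]$ over $X$ is less than $1/2$, which finishes the proof.

Consider a history, including the marks, that ends with outcome (b) for $X$, and let $R_X$ be the forest of the plan at that time. This history is $p^{-e(R_X)}$ times as likely under $\mathbb P_X$ as under $\mathbb P$. Hence
\begin{equation}\label{eq:lr}
\sum_X\mathbb P_X[\text{(b)}]=\mathbb E\sum_Xp^{-e(R_X)}.
\end{equation}
Here the expectation is under $\mathbb P$, and the last sum is over the sets $X$ for which the play begins with such a history.

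Fix one such $X$, and let $W$ be the offer that caused (b). Since (a) has not occurred, the trees of $R_X$ are components of the graph of edges marked before $W$. The set $H$ is not a star, and it contains a pair $uv$ whose trees $T_u,T_v$ have at most $S$ vertices each. There are two cases.
\begin{itemize}
\item Some $e\in H$ is disjoint from $uv$. Put $X'=X\setminus(T_u\cup T_v)$. Given $W$, there are at most $b$ choices for $uv$.
\item Otherwise $H$ has further edges at both $u$ and $v$. Assume $d_W(v)\ge d_W(u)$, let $e\ne uv$ be an edge of $H$ at $u$, and put $X'=X\setminus T_v$. In a graph with at most $b$ edges, every vertex has at most $\sqrt{2b}$ neighbours whose degree is at least its own. So, given $W$ and $e$, there are at most $2\sqrt{2b}$ choices for $v$.
\end{itemize}
In both cases $e\subseteq X'$. In a given play the edge $e$ determines the turn, and hence $W$. The choice of $uv$, or of $v$, then determines the removed trees, and so it determines $X$.

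Let $s=|X\setminus X'|$. There are at most $\binom n{t-s}t^t\cdot t^2$ choices for the set $X'$, the forest $R'=R_X[X']$ and the pair $e$. The difference $e(R_X)-e(R')$ is $s-2$ in the first case and $s-1$ in the second. By \eqref{eq:mark}, the probability that $R'$ is marked cancels the factor $p^{-e(R')}$. So \eqref{eq:lr} is at most
\[ t^{t+2}\Biggl(\sum_{s=2}^{\min(2S,t)}\binom n{t-s}b\,p^{2-s}+\sum_{s=1}^{\min(S,t)}\binom n{t-s}2\sqrt{2b}\,p^{1-s}\Biggr). \]
Since $n\ge2t$, we have $\binom n{t-s}\le\binom nt(2t/n)^s$. Put $\kappa=2t/(np)=16t^2b/n\ge1$ and $\gamma=(2t/n)\sqrt b\,\kappa^{S-1}$. The average of $\mathbb P_X[\text{(b)}]$ is then at most $t^{t+3}(\gamma^2+2\sqrt2\,\gamma)$. Finally $\gamma^2=\kappa^{2S-1}/(4n)$, so \eqref{eq:cond} gives $\gamma\le1/(8t^{t+3})$. The average is thus at most $(1+2\sqrt2)/8<1/2$.
\end{proof}

\section{Games on $K_n$}\label{sec:games}
\subsection{Waiter's side: the large component game}
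Call a multigraph \emph{$b$-degenerate} if its nodes can be ordered so that each has at most $b$ edges to later nodes. Waiter first makes the free multigraph $b$-degenerate while keeping the blocks bounded. He then makes its spectral radius small, and finishes with Theorem~\ref{thm:waiter}.

The first step is a repeated use of the next lemma. Define
\[ f(\lambda)=\int_1^\lambda z\,(1-e^{1-z})\,dz=\frac{\lambda^2-5}2+(\lambda+1)e^{1-\lambda}. \]

\begin{lem}\label{lem:match}
Fix $\lambda>1$ with $f(\lambda)<1/2$, and let $b\to\infty$. On $K_m$ with $m\le\lambda b$, Waiter can reach a position with the following properties. Client's graph is a matching with at most $(f(\lambda)+o(1))b$ edges. The unmatched vertices can be ordered so that each has at most $b$ free edges going to matched vertices or to later unmatched vertices.
\end{lem}

\begin{proof}
Let $k=\lceil\sqrt b\,\rceil$. All vertices start in a \emph{pool}, and each is eventually either matched or \emph{discarded}. The required order will be the order of discarding. The \emph{degree} of a vertex is its number of free edges to vertices not yet discarded.

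Waiter works in steps. Between steps, all edges inside the pool are free, and the degrees of the pool vertices differ by at most $k$. Let $db$ be the largest of these degrees. If $d\le1$ or the pool is empty, he discards the whole pool and stops.

Otherwise the pool has at most $db+1$ vertices. The estimate at the end of the proof, applied to the preceding steps, shows that at most $(1-\delta)b$ vertices are matched, for a constant $\delta>0$. So the pool has at least $(d-1)b+\delta b$ vertices.

Waiter takes a \emph{batch} of $k$ vertices out of the pool and lists the rest in non-increasing order of degree. When $j$ vertices of the batch are still unmatched, he offers all edges between these $j$ vertices and the next $\lfloor b/j\rfloor$ vertices of the list. Client's choice matches a vertex of the batch to a vertex of the list. Waiter stops as soon as he has used at least $(d-1)b$ vertices of the list. Let $j_0$ vertices of the batch be unmatched at that time. Comparing $\sum_{j=j_0+1}^k\lfloor b/j\rfloor$ with an integral gives
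\[ j_0=ke^{1-d}+O(1). \]
He has used $(d-1)b+O(k)$ vertices of the list, so the list is long enough. The $j_0$ unmatched vertices now have degree at most $b$, and he discards them.

The degree of a listed vertex has dropped by $j_0$, plus the number of its offered edges to the matched vertices of the batch. The latter number lies in $[0,k]$ and is non-increasing along the list. Hence the degrees in the pool still differ by at most $k$.

In total $(k-j_0)b+O(b)$ edges were offered, and $j_0(d-1)b+O(b)$ of them were at discarded vertices. So the number offered at matched vertices of the batch is
\[ (k-j_0d)b+O(b)=k(1-de^{1-d})b+O(b). \]
Note that $1-de^{1-d}\ge0$, and that the length of the list is between $\delta b/2$ and $db$. The average degree on the list has therefore dropped by at least
\[ j_0+\frac{k(1-de^{1-d})}d-O(1)=\frac kd-O(1). \]
Removing $O(k)$ vertices from the pool changes its average degree by only $O(k^2/b)=O(1)$.

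Thus a step adds $k(1-e^{1-d})+O(1)$ edges to the matching, and lowers the average degree of the pool by an amount between $k/d-O(1)$ and $k+O(1)$. This average starts below $\lambda b$. At the beginning of each step it is within $k$ of $db$, where $d>1$. Summing over the steps gives a Riemann sum for $f(\lambda)$, so the matching never has more than $(f(\lambda)+o(1))b$ edges.
\end{proof}

On a $b$-degenerate board Waiter could offer the forward edges of one node at a time, but Client might then attach everything to one component. Waiter therefore stops offering edges at components that have become too large. The key is to let the meaning of ``too large'' \emph{decrease} exponentially during the play.

\begin{lem}\label{lem:freeze}
Fix $M\ge1$ and let $n$ be large. Let $G$ be a $b$-degenerate multigraph on at most $n$ nodes, with multiplicities at most $M$. Playing on $E(G)$, Waiter can reach a position in which all components of Client's graph have $O_M(1)$ nodes, and the adjacency matrix $A$ of the free multigraph of these components satisfies $\|A\|_2\le n/64$.
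\end{lem}

\begin{proof}
Number the nodes $1,\dots,N$ in a degeneracy order. Put $R=(320M)^2$ and $\tau(i)=e^{R(n-i)/n}$. Waiter performs steps $i=1,\dots,N$.

A node $r\ge i$ is \emph{frozen at step $i$} if its component has at least $\tau(i)$ nodes when the step begins. If $i$ is frozen, Waiter does nothing. Otherwise he offers all edges from $i$ to the later nodes that are not frozen. By induction, at the beginning of step $i$ the nodes $i,\dots,N$ lie in different components, and all other nodes of these components are smaller than $i$. As $\tau$ is decreasing, a frozen node stays frozen up to its own step, and its component never changes again.

Let $U$ be the set of nodes that are ever frozen, and let $\phi(r)$ be the first step at which $r\in U$ is frozen. The final position has three properties.

First, the nodes of $U$ lie in different components, so
\begin{equation}\label{eq:U}
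\sum_{r\in U}\tau(\phi(r))\le n.
\end{equation}

Second, suppose that a component $Z$ was last enlarged at step $i$. Then $|Z|<2\tau(i)\le2e^R$, and all nodes of $Z$ but one are at most $i$. As $\tau\ge1$, every component, including a singleton, satisfies
\begin{equation}\label{eq:Z}
\sum_{v\in Z}\frac1{\tau(v)}\le3.
\end{equation}

Third, if an edge $ij$ with $i<j$ is still free, then $i$ or $j$ was frozen at step $i$. So every free edge has the form $rv$ with $r\in U$ and $v\ge\phi(r)$.

Let $x$ be a real vector indexed by the components, and write $x_v$ for its value on the component of $v$. By the third property and the AM--GM inequality,
\[ |x^TAx|\le M\sum_{r\in U}\ \sum_{v\ge\phi(r)}2|x_rx_v|
\le M\sum_{r\in U}\ \sum_{v\ge\phi(r)}\Bigl(\frac{\sqrt R\,\tau(v)}{\tau(\phi(r))}\,x_r^2+\frac{\tau(\phi(r))}{\sqrt R\,\tau(v)}\,x_v^2\Bigr). \]
We have $\sum_{v\ge i}\tau(v)/\tau(i)\le(1-e^{-R/n})^{-1}\le2n/R$, so the first terms sum to at most $2n\|x\|_2^2/\sqrt R$. By \eqref{eq:U} and \eqref{eq:Z}, the second terms sum to at most $3n\|x\|_2^2/\sqrt R$. Hence $\|A\|_2\le5Mn/\sqrt R=n/64$.
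\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:comp}(i)]
Suppose first that $q\ge32n$. Apply Theorem~\ref{thm:waiter} to $G=K_n$, with the constant function $F=b/(4n)$ and $1+y=(1+F)/e$. Then $pAF\le1$, so \eqref{eq:F} holds. Also $2\le y\le n$, $F\le4y$ and $\ln(1+y)=\Omega(\ln(2q/n))$. The bound follows.

For the remaining values of $q$, it suffices to obtain components of size $O(\ln n)$ using offers of at most $b=\lceil0.53n\rceil$ edges.

\medskip\noindent\textbf{Stage I.}
Put
\[ (\lambda_0,\dots,\lambda_5)=(1.887,\ 1.879,\ 1.85,\ 1.72,\ 1.22,\ 1). \]
To four decimal places, the values of $4f(\lambda_g)$ for $g=0,\dots,4$ are
\[ 1.8780,\quad1.8427,\quad1.7175,\quad1.2127,\quad0.1032. \]
Thus $f(\lambda_g)<1/2$ and $4f(\lambda_g)<\lambda_{g+1}$. Let $b_g=\lfloor b/4^g\rfloor$.

At the beginning of phase $g$ there are $m_g\le\lambda_gb_g$ current blocks, each with $2^g$ vertices. For $g=0$ these are the single vertices, and $n\le\lambda_0b$. Waiter applies Lemma~\ref{lem:match} to an imaginary complete graph on the current blocks, with offers of at most $b_g$ edges. To offer an imaginary edge, he offers all the free edges between its two blocks, of which there are at most $4^g$. If an entire offer contains no real edge, he makes Client's imaginary choice himself.

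The unmatched blocks are set aside in the order given by the lemma. The unions of the matched pairs are the current blocks of the next phase, and
\[ m_{g+1}\le(f(\lambda_g)+o(1))b_g\le\lambda_{g+1}b_{g+1}. \]
After phases $0,\dots,4$ there are at most $b_5$ current blocks, and he sets these aside too.

All blocks have at most $32$ vertices. A block set aside from the $g$-th generation has at most $4^gb_g\le b$ free edges to blocks set aside later. So the free multigraph is $b$-degenerate, with multiplicities at most $32^2$.

\medskip\noindent\textbf{Stage II.}
Waiter applies Lemma~\ref{lem:freeze} and takes the resulting components as his new blocks. They have bounded size. The matrix $A$ of their free multigraph has entries at most an absolute constant $M'$, and $\|4pA\|_2\le1/2$, where $p=4/b\le8/n$.

\medskip\noindent\textbf{Stage III.}
Let $h=\sum_{j\ge0}(4pA)^j\mathbf 1$. For $j\ge1$, the Cauchy--Schwarz inequality bounds each entry of $(4pA)^j\mathbf 1$ by
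\[ 4pM'\sqrt n\cdot2^{1-j}\sqrt n\le32M'2^{1-j}. \]
So $1\le h\le B_0:=1+64M'$, and $4pAh=h-\mathbf 1$. Take $y=1/(2B_0)$ and $F=4yh$. Entrywise,
\[ (1+y)\exp(pAF)\le e^{2yh}\le1+4yh=1+F, \]
since $2yh\le1$. By Theorem~\ref{thm:waiter}, Waiter can finish the game with $O(\ln n)$ blocks in every component.
\end{proof}

\subsection{Waiter's side: the path game}
\begin{proof}[\bfseries Proof of Theorem~\ref{thm:path}(i)]
Let $K=\lceil4/\epsilon\rceil$ and $a=\lfloor\epsilon n/(8K)\rfloor$. If $a=0$ then $n=O(\epsilon^{-2})$ and there is nothing to prove, so assume $a\ge1$. Fix an orientation of $K_n$ with all out-degrees at most $n/2$.

\medskip\noindent\textbf{The strategy.}
Every vertex is \emph{fresh}, \emph{active} or \emph{finished}, and initially all are fresh. Fresh vertices are isolated in Client's graph. The active vertices form a union of components, each with a distinguished \emph{root}. A vertex is \emph{processed} if it is finished, or active but not a root.

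Whenever there is no active vertex, Waiter starts a new \emph{epoch} by activating $a$ fresh vertices, or all of them if fewer remain. In each round he picks a smallest active component $Z$, with root $z$, and offers all free edges of the following kinds:
\begin{itemize}
\item[(1)] edges between $Z$ and the other active components;
\item[(2)] edges from $z$ to vertices that are in $Z$ or are finished;
\item[(3)] provided that $|Z|<K$, edges directed from $z$ to fresh vertices.
\end{itemize}
If Client takes an edge of kind (1), the merged component keeps the root of the other component. If he takes an edge of kind (3), its fresh end becomes active and is the new root. If he takes an edge of kind (2), or there is nothing to offer, the vertices of $Z$ become finished.

In every case $z$ becomes processed, and all its edges to processed vertices have been offered. So no free edge ever joins two processed vertices, and the game is over after $n$ rounds.

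\medskip\noindent\textbf{The offers are legal.}
Within an epoch the number of active components never increases and $|Z|$ never decreases. Call the rounds of the epoch with $|Z|=s$ its \emph{level} $s$. A level has at most $a$ rounds, and fresh vertices are activated only at levels below $K$. So at most $Ka\le\epsilon n/8$ vertices are activated in an epoch.

Every free edge between active vertices contains a root. At most $\epsilon n/8$ such edges contain $z$. Since $Z$ is a smallest active component, the number joining $Z$ to other roots is at most $|Z|$ times the number of active components, which is again at most $\epsilon n/8$. At most $n/2$ offered edges are directed away from $z$.

Each remaining offered edge is directed from a finished vertex $w$ to $z$. It was not offered when $w$ was processed, so $z$ was fresh at that time and $w$ was processed at a level at least $K$. The vertices processed at such levels are the roots of the components that are active when the levels below $K$ end. Over all epochs these components are disjoint, and each has at least $K$ vertices. So there are at most $n/K\le\epsilon n/4$ such vertices $w$. In total, an offer has at most $(1/2+\epsilon/2)n\le q$ edges.

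\medskip\noindent\textbf{Levels below $K$.}
Call the components picked at a level $s<K$ \emph{pieces}. Each piece was already an active component when the level began, since all components formed during the level are larger. No piece is attached to a later piece, which would then have grown. No piece is attached to an earlier piece, because the edges between them were offered with the earlier one.

So during the level each piece receives at most one new edge, which lies inside it or joins it to a vertex outside all pieces. A path can use pieces only at its two ends. Hence the level increases the length of a longest path by at most $2K$. The same argument applies to the active components alone. When the levels below $K$ end, these are therefore trees in which every path has at most $2K^2$ edges. Call these trees \emph{units}.

\medskip\noindent\textbf{The other levels.}
From now until the end of the epoch, every active component is a union of units. Its \emph{head} is the unit containing its root. After a component is picked, no free edge joins it to any vertex that is active and outside it. Consequently, free edges between active components join their heads, and free edges from a root to its own component lie in the head.

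In each merger, then, the head of a smallest component is joined to another head. The distance of a unit from its head, counted in units, increases by one only when the size of its component at least doubles. So this distance is at most $\log_2n$.

When such a component becomes finished, it receives at most one more edge. This edge lies inside its head, or goes to a vertex that was finished before the units were defined. A path inside the component meets at most $2\log_2n+1$ units and has at most $4K^2+2$ vertices in each. These components can again be used only at the two ends of a path.

Altogether, an epoch increases the length of a longest path by $O(K^2\ln n)$. There are at most $\lceil n/a\rceil=O(\epsilon^{-2})$ epochs, which gives $\cP(n,q)=O(\epsilon^{-4}\ln n)$.
\end{proof}

\subsection{Client's side}
We construct three plans for the local game of Section~\ref{sec:tools}. When $S=t$, the admissible sets are exactly the stars.

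\begin{lem}\label{lem:plans}
Let $t,k\ge1$. There are plans for the following properties:
\begin{enumerate}
\item containing a tree on $t$ vertices, with parameters $t$ and $S=t$;
\item containing a path with $k$ edges, with parameters $t=S=4^k$;
\item containing a path with $2k+1$ edges, with $S=2^{k-1}$ and some $t=t(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) All pairs of roots are live. Given a star with centre $u$, Client adds any of its edges and deletes $u$ from the set of roots. Every tree keeps exactly one root, so the forest is connected when $\Gamma$ becomes empty.

\medskip
(ii) Every root $v$ carries a \emph{label} $I(v)$, which is an increasing sequence of positive integers, initially empty. The \emph{depth} $d(v)$ is its last term, or $0$ if it is empty. Write $I\preceq I'$ if $I$ is an initial segment of $I'$. A pair of roots is live if and only if their labels are comparable.

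If $I(x)\preceq I(z)$, we say that $x$ \emph{absorbs} $z$ when Client adds the edge $xz$, deletes the root $z$, and appends $d(z)+1$ to $I(x)$. Every label comparable with the new $I(x)$ is comparable with the old one, so no new live pair appears. By induction, each root $v$ is an end of a path with $d(v)$ edges in its tree, and this tree has at most $2^{d(v)}$ vertices.

Suppose that $H$ is a star with centre $u$. If some leaf $x$ has $I(x)\preceq I(u)$, then $x$ absorbs $u$, and no pair of $H$ stays live. Otherwise the labels of all leaves strictly extend $I(u)$, and $u$ absorbs a deepest leaf $z$. The new label of $u$ is the old one followed by $d(z)+1$, a number that occurs in no leaf's label. So it is incomparable with the labels of all remaining leaves, and again no pair of $H$ stays live.

The sum of $2^{d(v)}$ over the roots starts at $t$ and never decreases. When $\Gamma$ is empty, the labels are distinct. If all depths were then below $k$, there would be at most $2^{k-1}$ roots, and the sum would be at most $4^{k-1}<t$. So some root reaches depth $k$.

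\medskip
(iii) Use the same labels, and answer stars in the same way. Call a root a \emph{leader} if its depth is at least $k$. The goal is reached if some depth exceeds $2k$, or if two leaders form a live pair. Until then the leaders have distinct labels with terms in $\{1,\dots,2k\}$, so there are at most $4^k$ of them.

A root whose tree has more than $2^{k-1}$ vertices is a leader. Hence, if $H$ is admissible and is not a star, each of its pairs contains exactly one leader. Let $z$ be a deepest leader covered by $H$, and let $xz\in H$. Then $d(x)<d(z)$, so $I(x)\preceq I(z)$. Client lets $x$ absorb $z$, and he deletes from the set of roots all other leaders that were covered by $H$. No pair of $H$ stays live.

Put $Q=4^k+1$. The sum of $Q^{d(v)}$ over the roots never decreases, since each move replaces at most $Q$ terms, each at most $Q^{d(z)}$, by the term $Q^{d(z)+1}$. If $\Gamma$ became empty before the goal was reached, this sum would be at most $4^kQ^{2k}$. So $t=4^kQ^{2k}+1$ works.
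\end{proof}

\begin{proof}[\bfseries Proof of Theorems~\ref{thm:comp}(ii) and~\ref{thm:path}(ii)]
If $S=t\le\ln n$, the logarithm of the left-hand side of \eqref{eq:cond} is $O\bigl(t(\ln(2q/n)+\ln\ln n)\bigr)$. So there is an absolute constant $c_0>0$ such that \eqref{eq:cond} holds whenever $S=t\le c_0\Lambda$. If $c_0\Lambda<4$, both statements are trivial for suitable $c$ and $C$. Otherwise apply Theorem~\ref{thm:client} to Lemma~\ref{lem:plans}(i) with $t=\lfloor c_0\Lambda\rfloor$, and to Lemma~\ref{lem:plans}(ii) with $k=\lfloor\log_4(c_0\Lambda)\rfloor$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:path}(iii)]
By monotonicity we may assume $b\ge n/2$. For the plan of Lemma~\ref{lem:plans}(iii), $t$ depends only on $k$ and $2S-1=2^k-1$. So \eqref{eq:cond} holds as soon as $b/n$ is at most a small enough constant, depending on $k$, times $n^{1/(2^k-1)}$. Now apply Theorem~\ref{thm:client}.
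\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:comp}(iii)]
Client takes an edge joining two different components whenever one is offered. This happens in at most $n-1$ turns. If his largest final component has $s$ vertices, then at least $n(n-s)/2$ edges of $K_n$ join different final components. Each of them was offered in one of those turns. Hence $n(n-s)/2\le(n-1)(q+1)$, and $s>n-2(q+1)$.
\end{proof}

\section{Final words}\label{sec:final}
The path game has its phase transition at $n/2$, like the cycle game. For components, a window between $0.5n$ and $0.53n$ remains. The constant $0.53$ enters only in Stage I of the proof of Theorem~\ref{thm:comp}(i). That stage is wasteful, because each phase treats all edges between two current blocks as free. Stages II and III apply to any position with bounded blocks and a $b$-degenerate free multigraph, provided that $b\ge n/2$. We expect a positive answer to the following question, but have no proof.

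\begin{qst}
Is $\cC(n,q)=O_\epsilon(\ln n)$ for every $q\ge(1/2+\epsilon)n$?
\end{qst}

Two gaps remain above the transitions. For linear $q\ge0.53n$, our bounds on $\cC(n,q)$ differ by a factor of order $\ln\ln n$. For $(1/2+\epsilon)n\le q<n$, they place the order of $\cP(n,q)$ between $\ln\ln n$ and $\ln n$.

\begin{qst}
For fixed $D>1/2$, is $\cC(n,Dn)=\Omega(\ln n)$? Is $\cP(n,Dn)=O(\ln\ln n)$?
\end{qst}

\end{document}
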